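\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title[Stability and minimality of Lagrangian tori in $\mathbb{C}H^n$]{Hamiltonian stability and volume minimization\\ of Lagrangian tori in complex hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the Hamiltonian stable Lagrangian $T^n$-orbits in the complex hyperbolic space $\C H^n$ for every $n$. Stability is equivalent to $n-2$ explicit inequalities on the radii, none of which can be omitted, and a stable orbit is rigid exactly when they are all strict. We also show that many stable orbits with only two distinct radii are not Hamiltonian volume minimizing. The same construction works in $\C^n$, where it answers a question of Iriyeh and Ono in the negative for every $n\geq 3$.
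\end{abstract}

\maketitle

\section{Introduction}

Following Oh \cite{Oh1}, \cite{Oh2}, a compact Lagrangian submanifold of a K\"ahler manifold is called {\it H-minimal} if the first variation of its volume vanishes for all Hamiltonian deformations, and {\it H-stable} if in addition the second variation is nonnegative. An H-stable Lagrangian is {\it rigid} if the only null directions are the normal parts of holomorphic Killing fields. A Lagrangian is {\it Hamiltonian volume minimizing} if no compactly supported Hamiltonian diffeomorphism decreases its volume.

The basic examples are the tori $T(r_1,\ldots,r_n)=\{w\in\C^n;\ |w_i|=r_i\}$. Oh \cite{Oh2} showed that they are H-stable in $\C^n$ and conjectured that they are Hamiltonian volume minimizing. Viterbo \cite{V} deduced a counterexample from Chekanov's classification of these tori \cite{Che}, and Iriyeh and Ono \cite{IO} proved that the conjecture fails whenever three of the radii are distinct. They asked what happens when the radii take at most two values. The comparison they use gives nothing there, since such a torus has the least volume among the product tori in its Hamiltonian isotopy class. For the Clifford torus in $\C^2$ the conjecture is still open; see \cite{LY} for a recent account. Torus orbits in $\C P^n$ are treated in \cite{Ono} and \cite{IO}.

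Kajigaya \cite{K} studied these questions in the complex hyperbolic space $\C H^n$ of holomorphic sectional curvature $-4$. In the ball model, the map $\Phi(z)=(1-|z|^2)^{-1/2}z$ is a symplectic diffeomorphism from $\C H^n$ to $\C^n$, and the Lagrangian orbits of a maximal compact torus are
\[
L(r_1,\ldots,r_n):=\Phi^{-1}(T(r_1,\ldots,r_n)).
\]
The main theorem of \cite{K} says that these orbits are H-stable and rigid if $n\leq2$ or if all radii are equal, that they are H-unstable if
\begin{align}\label{old}
\Big(1+\sum_{l=1}^n r_l^2\Big)^{1/2}r_i<r_jr_k\quad\text{for some distinct } i,j,k,
\end{align}
and that almost none of them is Hamiltonian volume minimizing when $n\geq3$. The last assertion covers the orbits with three distinct radii and those satisfying \eqref{old}.

In this paper we decide the stability and rigidity of every orbit, and we give a new obstruction to volume minimization. Order the radii so that $r_1\geq\cdots\geq r_n$, and put
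\[
\rho:=1+\sum_{i=1}^nr_i^2,\qquad x_i:=\frac{\rho}{r_i^2},
\]
\[
Y_k:=\frac{2}{k(k-1)}\sum_{1\leq i<j\leq k}x_ix_j-\frac{k-2}{k}\sum_{i=1}^kx_i+\frac{(k-1)(k-2)}{2}\qquad(k\geq2).
\]

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] The orbit $L(r_1,\ldots,r_n)$ is H-stable in $\C H^n$ if and only if
\begin{align}\label{crit}
x_n\leq Y_k\quad\text{for all } k=2,\ldots,n-1.
\end{align}
It is H-stable and rigid if and only if all these inequalities are strict. None of the $n-2$ inequalities follows from the others.
\item[(b)] Suppose that $l$ of the radii equal $R$ and the other $n-l$ equal $r$, where $R>r$ and $1\leq l\leq n-1$. If $l=1$, the orbit is H-stable and rigid. If $l\geq2$, it is H-stable if and only if
\[
\frac{\rho}{r^2}\leq\frac{\rho^2}{R^4}-(l-2)\frac{\rho}{R^2}+\frac{(l-1)(l-2)}{2},
\]
and it is also rigid if and only if the inequality is strict.
\item[(c)] In the situation of {\rm (b)}, let $l\geq2$. The orbit is not Hamiltonian volume minimizing in $\C H^n$ if
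\begin{align}\label{nonmin}
\Big(\frac Rr\Big)^{l-1}\geq1+\frac1\pi\qquad\text{or}\qquad R^2-r^2\geq\frac{2}{l^2}\big(1+(n-l-1)r^2\big).
\end{align}
The corresponding torus in $\C^n$ is not Hamiltonian volume minimizing for the Euclidean metric if $(R/r)^{l-1}>1+1/\pi$.
\end{enumerate}
\end{theorem}

Since $Y_2=x_1x_2$, the case $k=2$ of \eqref{crit} is the negation of \eqref{old}. Hence \eqref{old} accounts for all unstable orbits when $n=3$, but not when $n\geq4$. For instance, the orbit with squared radii $(\frac75,\frac75,\frac75,\frac25)$ has $x_4=14$, $Y_2=16$ and $Y_3=13$, so it is unstable although \eqref{old} does not hold.

To our knowledge, (c) gives the first H-stable tori with two distinct radii which are not Hamiltonian volume minimizing, in $\C H^n$ as well as in $\C^n$. An example in both spaces is the torus with squared radii $(2,2,1)$; up to scale, this is the smaller of the two tori in Viterbo's counterexample. The second condition in \eqref{nonmin} reflects the negative curvature. It shows that $L(R,\ldots,R,r)$, $n\geq3$, is not minimizing as soon as $R^2-r^2\geq2/(n-1)^2$, however close $R/r$ is to $1$. We do not obtain a complete classification of the minimizing orbits. In particular, the problem for the monotone orbit posed in \cite{K} remains open (see Section 4.3).

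The proof of (a) starts from the second variation computed in \cite{K}, which is a quartic polynomial in a Fourier mode $m\in\Z^n$. We show by a descent on $m$ that only modes of the form $(1,\ldots,1,0,\ldots,0,-1)$ need to be tested. For (c) we leave the class of product tori. Using the $h$-principle for Lagrangian immersions, we move the orbit to a torus of Chekanov type, which can be taken close to a slit copy of $L(R,r,\ldots,r)$. The slit costs at most the fraction $1/\pi$ of the volume.

\section{Preliminaries}

\subsection{The metric}
We identify $\C H^n$ with $\C^n$ by $\Phi$ and write $w_i=\sqrt{p_i}\,e^{\sqrt{-1}\theta_i}$ and $p_0=1+\sum_{i=1}^np_i$. The symplectic form is $\omega=d\lambda$, where $\lambda=\frac12\sum p_id\theta_i$. Compared with the Euclidean metric, the hyperbolic metric multiplies lengths by $p_0^{1/2}$ in the Hopf direction and by $p_0^{-1/2}$ in the radial direction, and is unchanged on their orthogonal complement (see \cite[Section 3]{K}). Thus
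\begin{align}\label{metric}
g=\frac14\sum_{i,j}(H^{-1})_{ij}\,dp_idp_j+\sum_{i,j}H_{ij}\,d\theta_id\theta_j,\qquad H_{ij}=p_i\delta_{ij}+p_ip_j,
\end{align}
where $(H^{-1})_{ij}=\delta_{ij}/p_i-1/p_0$ and $\det H=p_0p_1\cdots p_n$. In particular, the orbit with squared radii $p_1,\ldots,p_n$ has volume $(2\pi)^n(p_0p_1\cdots p_n)^{1/2}$. The Euclidean metric is given by the same formula with $H_{ij}=p_i\delta_{ij}$.

\subsection{The second variation}
Let $e_1,\ldots,e_n$ be the standard basis of $\Z^n$. For $m\in\Z^n$, put $D(m)=\sum m_i$ and
\begin{align}\label{F}
F(m):=\frac12\Big(\sum x_im_i^2-D^2\Big)^2+\frac12\Big(\sum x_im_i+D\Big)^2-\sum x_i^2m_i^2-D^2.
\end{align}
Note that $F(-m)=F(m)$ and $F(e_i)=F(e_i-e_j)=0$.

\begin{proposition}[{\cite[Lemmas 4.1 and 4.9]{K}}]\label{sv}
The second variation of $L(r_1,\ldots,r_n)$ is diagonalized by the Hamiltonians $\cos\langle m,\theta\rangle$ and $\sin\langle m,\theta\rangle$, $m\neq0$, on which it is a positive multiple of $F(m)$. Modulo constants, the restrictions of the Hamiltonians of holomorphic Killing fields are spanned by those with $m=e_i$ and $m=e_i-e_j$.
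\end{proposition}

In the notation of \cite{K}, we have $x_i=1/(s_i\tanh^2r)$ and $Q_{n,r}=2\tanh^4r\cdot F$. The only constraint on the positive numbers $x_i$ is $\sum1/x_i<1$, because $\sum1/x_i=1-1/\rho$. Hence $x_i>1$, and the Cauchy--Schwarz inequality gives
\begin{align}\label{CS}
\sum x_iv_i^2>\Big(\sum v_i\Big)^2\quad\text{for all } v\in\R^n\setminus\{0\}.
\end{align}

\subsection{Lagrangian isotopies}
We write $L\cong L'$ if $L$ and $L'$ are Hamiltonian isotopic. Recall that this holds if and only if they are joined by a smooth family of closed embedded Lagrangians along which the cohomology class of $\lambda$ is constant. The relation $\cong$ is therefore preserved by homotheties and by products with a fixed Lagrangian.

A Lagrangian immersion $\iota:A\to\C^N$ is {\it exact} if $\iota^*\lambda$ is exact. We use the following form of the Gromov--Lees theorem (\cite{Gr}, \cite{Le}; see \cite[Section 16.3]{EM}): {\it two exact Lagrangian immersions are homotopic through exact Lagrangian immersions if their complexified differentials $TA\otimes\C\to A\times\C^N$ are homotopic as isomorphisms of complex vector bundles.}

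\section{Hamiltonian stability of the torus orbits}

\subsection{Reduction of the Fourier modes}
The ordering of the $x_i$ is not used in this subsection. We write $m\geq0$ if all entries of $m$ are nonnegative. To a nonzero $m\geq0$ we attach
\[
M=\sum m_i,\qquad X_i=x_im_i,\qquad S=\sum X_i,\qquad P=\sum m_iX_i.
\]
Applying \eqref{CS} to $m$ and to $m-e_i$, we obtain
\begin{gather}
P>M^2,\quad\text{and hence}\quad\max_iX_i>M,\label{b1}\\
P-(M-1)^2>X_i+x_i(m_i-1)\quad\text{if } m_i\geq1\text{ and }M\geq2.\label{b2}
\end{gather}

\begin{lemma}\label{l1}
If $m\geq0$ and $M\geq2$, then $F(m)>0$.
\end{lemma}

\begin{proof}
We may assume that $X_1$ is the largest of the $X_i$. Put $T=P-M^2>0$, $Z=X_1-M>0$, $S'=S-X_1$ and $R'=\sum_{i\neq1}X_i^2$. Then
\[
2F(m)=T^2-Z^2+2S'(X_1+M)+S'^2-2R'.
\]
If $S'=0$, then $T=MZ$ and $F(m)>0$. Let $S'>0$. By \eqref{b2}, we have $T\geq Z-(M-m_1)\geq Z-S'$. If $S'\leq Z$, then $R'\leq S'^2$ gives
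\[
2F(m)\geq T^2-(Z-S')^2+4MS'>0.
\]
If $S'>Z$, then $2R'\leq S'^2+X_1S'$ gives $2F(m)\geq-Z^2+S'(X_1+2M)>0$.
\end{proof}

Next we reduce to modes whose negative part is a single $-1$.

\begin{lemma}\label{l2}
Let $m=m^+-m^-$ be the decomposition into positive and negative parts. Suppose $D(m)\geq0$, $\sum m_j^-\geq2$ and $F(m)\leq0$. Then $F(m^+-e_j)<0$ for some $j$ with $m_j<0$.
\end{lemma}

\begin{proof}
Let $M,X_i,S,P$ be attached to $m^+$, so that $0\leq D\leq M-2$. For real $t\in[0,M-1]$, define
\[
\alpha(t)=\frac{P+S-t(t-1)}2,\qquad\beta(t)=\frac{t(t+1)-P+S}2,
\]
\[
K(t)=\alpha^2-\beta^2-\sum X_i^2-t^2.
\]
We have $\alpha+\beta=S+t$, and $\alpha-\beta=P-t^2>\max X_i>t$ by \eqref{b1} and \eqref{b2}. Hence $\alpha>|\beta|$ and
\[
K(t)>(S+t)\max X_i-S\max X_i-t^2\geq0.
\]
Put $U_j=x_jm_j^-$, $U=\sum U_j$ and $a=\frac12\sum x_jm_j^-(m_j^--1)\geq0$. With $\alpha,\beta,K$ evaluated at $t=D$, formula \eqref{F} becomes
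\begin{align}\label{split}
F(m)&=(\alpha+a)^2+(U+a-\beta)^2-\sum U_j^2-\sum X_i^2-D^2\\
&=K+2\beta^2+\Big[U^2-\sum U_j^2-2\beta U\Big]+2a(\alpha-\beta+U+a).\nonumber
\end{align}
Since $F(m)\leq0$, we must have $\beta>0$. As $P\geq S$, this forces $D\geq1$.

Choose $j$ for which $y:=U_j$ is largest, and let $c=\max\{y,\beta\}$. The bracket in \eqref{split} is affine in each of the variables $U_i\in[0,c]$. At a vertex of this cube with $q$ coordinates equal to $c$, its value is $-2\beta c+(q-1)c(qc-2\beta)\geq-2\beta c$. Therefore
\[
0\geq F(m)\geq K+2\beta(\beta-c)+2a(y+a).
\]
It follows that $c=y>\beta$. If $m^-_j\geq2$, then $a\geq y/2$ and the right hand side is at least $K+2\beta^2-2\beta y+\frac32y^2>0$. Thus $m_j^-=1$ and $y=x_j$.

Now let $\Psi(t)=K(t)+2\beta(t)(\beta(t)-y)$. We have shown that $\Psi(D)\leq0$. As long as $t\geq1$ and $\beta(t)\leq y$,
\[
\Psi'(t)=-(2t-1)\alpha-(2t+1)(y-\beta)-2t<0.
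\]
The function $\beta$ cannot reach $y$ on $[D,M-1]$, since at the first such point we would have $K(t)=\Psi(t)<0$. Hence $\Psi(M-1)<0$. Finally, $\Psi(M-1)=F(m^+-e_j)$ by \eqref{split} applied to $m^+-e_j$.
\end{proof}

The key step is the following lemma, which removes the entries larger than $1$.

\begin{lemma}\label{l3}
Let $m\geq0$, $m_1\geq2$ and $m_j=0$. Suppose that $x_j\leq x_1x_i$ for every $i\neq1$ with $m_i>0$, and that $F(m-e_1-e_j)\geq0$. Then $F(m-e_j)>0$.
\end{lemma}

\begin{proof}
Write $u=x_1$, $\mu=m_1$, $X=u\mu$, $y=x_j$ and $D=M-1$, and put
\[
z=\sum_{i\neq1}m_i,\qquad S'=\sum_{i\neq1}X_i,\qquad P'=\sum_{i\neq1}m_iX_i,\qquad R'=\sum_{i\neq1}X_i^2,
\]
\[
V=P-D^2,\qquad C=S+D,\qquad\zeta=X-D,\qquad W=V-\zeta.
\]
By \eqref{b1} and \eqref{b2}, we have $V>2D+1$ and $V>X_i$ for all $i$. In particular $W>D>0$. Formula \eqref{F} gives $F(m-e_j)=\Xi(y,R')$, where $\Xi$ is the affine function
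\[
\Xi(\eta,Q):=\tfrac12(V^2+C^2)+\eta(V-C)-X^2-Q-D^2.
\]
Replacing $m$ by $m-e_1$ decreases $V$, $C$, $X$, $D$ by $2\zeta-u+1$, $u+1$, $u$, $1$, respectively. Using $C=\zeta+2D+S'$, we find $F(m-e_j)-F(m-e_1-e_j)=\Delta(y)$, where
\[
\Delta(\eta):=W(2\zeta-u+1)+S'(u+1)+2\eta(\zeta-u).
\]
Suppose that the lemma is false. Then $\Xi(y,R')\leq0$ and $\Delta(y)\leq0$. The second inequality implies $\zeta<u$.

{\it Step 1. Averaging the remaining weights.} We have
\begin{align}\label{xi0}
\Xi(0,VS')\geq VC-X^2-VS'-D^2=X(V-X)+D(V-D)>0.
\end{align}
Since $R'\leq VS'$, it follows that $C>V$. Thus $\Xi$ is decreasing in both variables. Moreover $z\geq1$, because $z=0$ would give $C-V=(1-u)\mu(\mu-1)<0$.

Let $s=S'/z$, let $x$ be the least $x_i$ with $i\neq1$ and $m_i>0$, and let $t=x/s\in(0,1]$. Note that $1<s<V$. Expanding $\sum_{i\neq1}m_i(x_i-x)(V-X_i)\geq0$, we get
\[
R'\leq(1-t)VS'+t\,sP'.
\]
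By hypothesis, $y\leq ux=t\,us$. Hence
\[
0\geq\Xi(y,R')\geq(1-t)\,\Xi(0,VS')+t\,\Xi(us,sP').
\]
Using \eqref{xi0} for the first inequality below, and $\zeta<u$, $y\leq us$ for the second, we conclude that
\begin{align}\label{contra}
\Xi_1:=\Xi(us,sP')\leq0\qquad\text{and}\qquad\Delta_1:=\Delta(us)\leq0.
\end{align}

{\it Step 2. Two identities.} Put $h=(u-1)(\mu-2)\geq0$. From $D=\mu+z-1$ and $P'=V+D^2-\mu X$ we obtain
\[
z-2u=h-\zeta-1,\qquad P'=W+(z-1)D-(\mu-1)\zeta.
\]
Substituting these and $C=\zeta+2D+zs$, and collecting powers of $s$, we find
\begin{align}
\Xi_1&=\frac{V^2-\zeta^2}2+s\big((u-1)W+hD\big)+\frac{s^2z}2(h-\zeta-1),\label{id1}\\
\Xi_1+s\Delta_1&=\frac{V^2-\zeta^2}2+s(2\zeta W+hD)+s^2\Big(\frac{(h-\zeta)^2-1}2+2uh\Big).\label{id2}
\end{align}

{\it Step 3. The case $\zeta\geq0$.} Since $\zeta<u$, the coefficient of $s^2$ in \eqref{id2} is at least $(\zeta^2-1)/2$. Thus
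\[
2(\Xi_1+s\Delta_1)\geq V^2-s^2+(s^2-1)\zeta^2>0,
\]
contradicting \eqref{contra}.

{\it Step 4. The case $\zeta<0$.} Here $|\zeta|<D<V$, so \eqref{id1} and \eqref{contra} imply $\vartheta:=1+\zeta-h>0$. Hence $0<\vartheta<1$ and $-1<\zeta<0$. Since $z=2u-\vartheta>1$, we have $z\geq2$ and $2(u-1)=z-2+\vartheta$. Also $sz\leq P'$, and $W>V>s$ gives
\[
(V^2-\zeta^2)/s=W(W+2\zeta)/s>W+2\zeta.
\]
Therefore \eqref{id1} yields
\begin{align*}
2\Xi_1/s&>W+2\zeta+(z-2+\vartheta)W-\vartheta P'\\
&=(z-1)(W-\vartheta D)+\zeta\big(2+\vartheta(\mu-1)\big)\\
&>(D+1)-(\mu+1)=z-1>0,
\end{align*}
where we used $W>2D+1$. This again contradicts \eqref{contra}.
\end{proof}

\subsection{Stability and rigidity}
From now on $x_1\leq\cdots\leq x_n$. For a set $I$ of $k\geq2$ indices, let $e_I=\sum_{i\in I}e_i$, and let $Y(I)$ be defined as $Y_k$ with $I$ in place of $\{1,\ldots,k\}$. Expanding \eqref{F}, we see
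\begin{align}\label{basic}
F(e_I-e_j)=k(k-1)\big(Y(I)-x_j\big)\quad\text{for } j\notin I.
\end{align}

\begin{proof}[Proof of Theorem \ref{main} (a)]
By Proposition \ref{sv} and \eqref{basic}, the inequalities \eqref{crit} are necessary for stability, and a stable orbit for which one of them is an equality is not rigid.

Conversely, assume \eqref{crit}. Exchanging $i\in I$ for $i'\notin I$ changes $k(k-1)Y(I)$ by
\[
(x_{i'}-x_i)\Big(2\sum_{q\in I\setminus\{i\}}x_q-(k-1)(k-2)\Big),
\]
and the second factor is positive by \eqref{CS}. Hence $Y(I)\geq Y_k\geq x_n\geq x_j$ for all $j\notin I$, so $F(e_I-e_j)\geq0$. The case $k=2$ says that $x_j\leq x_ix_{i'}$ for all distinct $i,i',j$.

Let $m\geq0$ be nonzero with $m_j=0$. We claim that $F(m-e_j)\geq0$, with strict inequality if some entry of $m$ exceeds $1$. If all entries are $0$ or $1$, this follows from the above and $F(e_i-e_j)=0$. The general case follows by induction on $\sum m_i$, applying Lemma \ref{l3} to an entry larger than $1$.

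Now let $m\neq0$ be arbitrary. We may assume $D(m)\geq0$. By the claim and Lemmas \ref{l1} and \ref{l2}, we have $F(m)\geq0$. Moreover, equality holds only for $m=e_i$, for $m=e_i-e_j$, and for $m=e_I-e_j$ with $Y(I)=x_j$. The last case does not occur if the inequalities \eqref{crit} are strict. By Proposition \ref{sv}, this proves the criteria for stability and rigidity.

It remains to show that no inequality is redundant. Fix $k\in\{2,\ldots,n-1\}$ and take $x_1=\cdots=x_k=x$ with $x$ large. Then
\begin{align}\label{equal}
Y_i=x^2-(i-2)x+\frac{(i-1)(i-2)}2\quad\text{for } 2\leq i\leq k,
\end{align}
so that $Y_i-Y_{i+1}=x-i+1$ for $i<k$. Take $x_{k+1}=\cdots=x_n=y:=Y_k+1$. For large $x$ we have $y>x$ and $\sum1/x_i<1$, so these numbers come from an orbit. The $k$-th inequality fails. On the other hand, $Y_i>y$ for $i<k$, and for $i>k$
\[
Y_i\geq\frac{2xy}{i(i-1)}-(i-2)y>y.\qedhere
\]
\end{proof}

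\subsection{The case of two radii}

\begin{proof}[Proof of Theorem \ref{main} (b)]
Put $F_k=F(e_1+\cdots+e_k-e_n)$ and $y=x_n$, so that $F_1=0$ and $y>n$. For $l\leq k\leq n-2$ we have $x_{k+1}=y$. Then \eqref{basic} and $\sum_{i\leq k}x_i>k^2$ give
\begin{align*}
F_{k+1}-F_k&=2(y-k+1)\sum_{i=1}^kx_i-k(k+1)y+k(k-1)(2k-1)\\
&>k(k-1)(y-1)\geq0.
\end{align*}
Thus $F_l\geq0$ implies that the inequalities \eqref{crit} with $k>l$ hold strictly. This settles the case $l=1$. If $l\geq2$, then \eqref{equal} holds for $2\leq i\leq l$ with $x=\rho/R^2>l$, and these $Y_i$ are strictly decreasing in $i$. Hence only the inequality $y\leq Y_l$ matters.
\end{proof}

\section{The Hamiltonian volume minimizing property}

\subsection{Tori of Chekanov type}
Let $N\geq2$ and $c\in\R^N$. For an embedded closed curve $\gamma$ in the cylinder $\{(\tau,\varphi)\in\R\times\R/2\pi\Z;\ \tau>-\min c_i\}$, we set
\[
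\Lambda(c,\gamma):=\Big\{w\in\C^N;\ p_i=\tau+c_i\ (1\leq i\leq N),\ \ \varphi=\sum\theta_i,\ \ (\tau,\varphi)\in\gamma\Big\}.
\]
This is a Lagrangian torus, on which $2\lambda=\tau d\varphi+\sum c_id\theta_i$. Suppose that $\gamma$ bounds a disc of area $2\pi a$ with respect to $d\tau\wedge d\varphi$. Any two such curves are isotopic through curves of the same kind. Hence the Hamiltonian isotopy class of the torus depends only on $c$ and $a$, and we denote it by $\Lambda(c;a)$. It is unchanged when a multiple of $(1,\ldots,1)$ is added to $c$.

The construction is well known. For $c=0$ it gives Chekanov's torus \cite{Che} in the form described in \cite{EP} and \cite{CS}; see \cite{Br} for related non-monotone tori. The next lemma is also standard.

\begin{lemma}\label{prod}
If $c_1=0$ and $c_i>0$ for $i\geq2$, then $\Lambda(c;a)$ is the class of the product torus with squared radii $a+c_1,\ldots,a+c_N$.
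\end{lemma}

\begin{proof}
On the level set $\{p_i-p_1=c_i\text{ for all }i\}$, the functions $\xi=w_1\prod_{i\geq2}w_i/|w_i|$ and $\theta_2,\ldots,\theta_N$ are smooth coordinates. We have $\xi=\sqrt\tau e^{\sqrt{-1}\varphi}$ and $2\lambda=|\xi|^2d\arg\xi+\sum_{i\geq2}c_id\theta_i$. Thus the tori $\{|\xi-\xi_0|^2=a\}$, $\xi_0\in\C$, are mutually Hamiltonian isotopic. We get the product torus for $\xi_0=0$, and a representative of $\Lambda(c;a)$ for $|\xi_0|^2>a$.
\end{proof}

\begin{proposition}\label{flip}
We have $\Lambda(c;a)=\Lambda(-c;a)$ for all $c\in\R^N$ and $a>0$.
\end{proposition}

When the largest and the smallest entries of $c$ are both simple, this follows from Lemma \ref{prod} and Chekanov's classification \cite[Theorem A]{Che}. We need a degenerate case. The idea of the proof is to view both tori as thin tubes around one isotropic $(N-1)$-torus, and to use the flexibility of subcritical isotropic submanifolds, which goes back to Gromov \cite{Gr}.

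\begin{proof}
We may assume $\sum c_i=0$. Let $\mathbb T=\{t\in(\R/2\pi\Z)^N;\ \sum t_i=0\}$ and $A=\mathbb T\times(0,\infty)$. We write a point of $T^*A$ as $(t,\tau,\eta,\varphi)$ with $\sum\eta_i=0$, the covector being $\sum\eta_idt_i-\varphi\,d\tau$. Near the zero section, define a map $E_0$ to $\C^N$ by
\[
p_i=\tau+\eta_i,\qquad\theta_i=t_i+\varphi/N.
\]
Since $2E_0^*\lambda=\sum\eta_idt_i-\varphi\,d\tau+d(\tau\varphi)$, this is a symplectic embedding, where $T^*A$ carries one half of the canonical form. Let $E_1(t,\tau,\eta,\varphi)=E_0(-t,\tau,-\eta,\varphi)$, which is again a symplectic embedding. The restrictions to the zero section,
\[
\iota_0(t,\tau)=\sqrt\tau\,(e^{\sqrt{-1}t_i})_i,\qquad\iota_1(t,\tau)=\sqrt\tau\,(e^{-\sqrt{-1}t_i})_i,
\]
are Lagrangian embeddings on which $\lambda$ vanishes.

{\it Step 1. A regular homotopy.} In a coordinate frame of $A$, the complexified differentials of $\iota_0$ and $\iota_1$ have the form $\operatorname{diag}(e^{\pm\sqrt{-1}t_i})B_\pm(\tau)$ with $B_\pm(\tau)\in GL(N,\C)$. The maps $\mathbb T\to SU(N)$, $t\mapsto\operatorname{diag}(e^{\pm\sqrt{-1}t_i})$, are pointwise products of $N-1$ loops in a simply connected group, so they are null-homotopic. Since $GL(N,\C)$ is connected, the Gromov--Lees theorem gives a smooth family $\iota_s$, $s\in[0,1]$, of exact Lagrangian immersions joining $\iota_0$ to $\iota_1$.

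{\it Step 2. General position.} We perturb $\iota_s$, keeping the ends fixed, so that it is injective on $\mathbb T_1=\mathbb T\times\{1\}$ for every $s$. By Weinstein's theorem with parameters, $\iota_s$ extends to a smooth family of symplectic immersions $\widetilde E_s$ of a neighbourhood $O$ of $\mathbb T_1$ in $T^*A$. By compactness, there is $\epsilon_0>0$ such that any map which is sufficiently $C^1$-close to some $\iota_s|_{\mathbb T_1}$ separates distinct points at distance at most $\epsilon_0$.

Choose finitely many functions $h_i\in C_c^\infty(O)$ whose Hamiltonian vector fields, evaluated at $(q,q')$, span $T_qO\oplus T_{q'}O$ whenever $q,q'\in\mathbb T_1$ have distance at least $\epsilon_0$. Let $\psi_v$ be the time-one map of $\sum v_ih_i$, and consider the exact Lagrangian immersions
\[
\iota_{s,v}=\widetilde E_s\circ\psi_{s(1-s)v}|_{A\cap O}.
\]
For $0<s<1$ and such a pair $(q,q')$, the map $v\mapsto\iota_{s,v}(q)-\iota_{s,v}(q')\in\C^N$ is a submersion on a fixed small ball around $0$. The triples $(s,q,q')$ form a space of dimension $2N-1<2N$. By Sard's theorem, for almost every small $v$ this difference never vanishes. Fix such a $v$ and rename $\iota_{s,v}$ as $\iota_s$. By compactness, there is $\epsilon>0$ such that every $\iota_s$ is an embedding near $A_\epsilon=\mathbb T\times[1-\epsilon,1+\epsilon]$.

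{\it Step 3. Moving the tube.} The family $\iota_s$ extends to a family of symplectic embeddings $\widehat E_s$ of a neighbourhood of $A_\epsilon$ in $T^*A$. For $i=0,1$, the germ $\chi=E_i^{-1}\circ\widehat E_i$ fixes the zero section pointwise. Conjugating $\chi$ by the fibrewise dilation with factor $\delta$ and letting $\delta\to0$ gives a smooth path of such symplectic germs from $\chi$ to the identity. Concatenating these paths, we obtain a smooth family of symplectic embeddings $E_s$ from $E_0$ to $E_1$, defined on a small disc bundle over $A_\epsilon$ and exact on the zero section. The disc bundle retracts to the zero section, so $E_s^*\lambda-E_0^*\lambda$ is exact.

Take an embedded closed curve $\gamma\subset(1-\epsilon,1+\epsilon)\times\R$ enclosing the area $2\pi a$, and put
\[
K_\delta=\{(t,\tau,\delta c,\delta\varphi);\ t\in\mathbb T,\ (\tau,\varphi)\in\gamma\}.
\]
For small $\delta>0$ this Lagrangian torus lies in the disc bundle, and hence $E_0(K_\delta)\cong E_1(K_\delta)$. These two tori represent $\Lambda(\delta c;\delta a)$ and $\Lambda(-\delta c;\delta a)$. The homothety $w\mapsto\delta^{-1/2}w$ completes the proof.
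\end{proof}

\subsection{Comparison of volumes}

\begin{proof}[Proof of Theorem \ref{main} (c)]
Put $a=r^2$, $d=R^2-r^2$, $N=l+1\geq3$ and $\kappa=1+(n-N)a$. Up to the order of the coordinates, our torus is
\[
L=T(r,R,\ldots,R)\times T(r,\ldots,r)\subset\C^N\times\C^{n-N}.
\]
By Lemma \ref{prod} and Proposition \ref{flip}, the first factor represents
\[
\Lambda((0,d,\ldots,d);a)=\Lambda((0,-d,\ldots,-d);a)=\Lambda((d,0,\ldots,0);a).
\]
Therefore $L$ is Hamiltonian isotopic to $L_\gamma:=\Lambda((d,0,\ldots,0),\gamma)\times T(r,\ldots,r)$ for every curve $\gamma$ bounding a disc of area $2\pi a$ in the cylinder $\{\tau>0\}$.

On $L_\gamma$ we have $p_0=\kappa+N\tau+d$. Define functions of $\tau$ by
\[
f_0=a^{(n-N)/2}\tau^{l/2}(\tau+d)^{1/2},\qquad f=f_0\,p_0^{1/2},
\]
\[
G_0=\frac l\tau+\frac1{\tau+d}=\frac{2f_0'}{f_0},\qquad G=G_0-\frac{N^2}{p_0}.
\]
Thus $f^2=\det H$, and $G=\sum_{i,j\leq N}(H^{-1})_{ij}>0$. The torus $L_\gamma$ is fibred over $\gamma$ by orbits of the subtorus $\{\theta_1+\cdots+\theta_N=0\}$ of $T^n$. By \eqref{metric}, these orbits have volume $(2\pi)^{n-1}fG^{1/2}$, and the quotient metric is $G^{-1}d\varphi^2+\frac14G\,d\tau^2$. Hence
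\[
\Vol(L_\gamma)=(2\pi)^{n-1}\int_\gamma f\,\Big(d\varphi^2+\frac{G^2}4d\tau^2\Big)^{1/2}.
\]

We take for $\gamma$ the boundary of a rectangle $[\epsilon,a_\epsilon]\times[\epsilon,2\pi-\epsilon]$ with its corners rounded, where $a_\epsilon\to a$ is chosen so that the area is $2\pi a$. As $\epsilon\to0$, the sides $\tau=a_\epsilon$ and $\tau=\epsilon$ contribute $2\pi f(a)$ and $0$ to the integral. Each of the other two sides contributes $\frac12\int_0^afG\,d\tau$. Thus
\[
\inf_\gamma\Vol(L_\gamma)\leq(2\pi)^nf(a)(1+J),\qquad J:=\frac1{2\pi f(a)}\int_0^afG\,d\tau.
\]
On the other hand, with $\rho_1:=p_0(a)=1+na+d$, we have
\[
\Vol(L)=(2\pi)^nf(a)\,\Theta,\qquad\Theta:=\Big(1+\frac da\Big)^{(l-1)/2}\Big(1+\frac{(l-1)d}{\rho_1}\Big)^{1/2}.
\]
It suffices to show $\Theta>1+J$.

For the Euclidean metric, the same computation applies with $f_0$ and $G_0$ in place of $f$ and $G$. It gives $J=1/\pi$ and $\Theta=(R/r)^{l-1}$, which proves the last assertion of (c). For the hyperbolic metric, $fG\leq2f_0'\rho_1^{1/2}$ on $(0,a]$. Hence $J\leq1/\pi$, while $\Theta>(R/r)^{l-1}$. This proves the claim under the first condition in \eqref{nonmin}.

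For the second condition, we use the identity $(N\tau+d)G_0=N^2+\frac{ld^2}{\tau(\tau+d)}$. It gives
\[
p_0G=\kappa G_0+\frac{ld^2}{\tau(\tau+d)}\leq(\kappa+d)G_0.
\]
Since $N/p_0\leq G_0/N$, we also have
\[
\big(f_0p_0^{-1/2}\big)'=\frac12f_0p_0^{-1/2}\Big(G_0-\frac N{p_0}\Big)\geq\frac l{2N}f_0p_0^{-1/2}G_0.
\]
Thus $fG\leq\frac{2N}l(\kappa+d)(f_0p_0^{-1/2})'$, and integration yields
\begin{align}\label{Jest}
J\leq\frac{N(\kappa+d)}{\pi l\rho_1}.
\end{align}
Next, put $\sigma=d/\rho_1$, so that $d/a>N\sigma$. The geometric mean of the $l$ numbers $N,\ldots,N,l-1$ is $N\big(\frac{l-1}{l+1}\big)^{1/l}\geq N/\sqrt3$. By H\"older's and Bernoulli's inequalities,
\begin{align}\label{Test}
\Theta\geq\big((1+N\sigma)^{l-1}(1+(l-1)\sigma)\big)^{1/2}\geq\Big(1+\frac{N\sigma}{\sqrt3}\Big)^{l/2}\geq1+\frac{lNd}{2\sqrt3\,\rho_1}.
\end{align}
Comparing \eqref{Jest} and \eqref{Test}, we see that $\Theta>1+J$ whenever
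\[
\Big(\frac{\pi l^2}{2\sqrt3}-1\Big)d>\kappa.
\]
For $l\geq2$ the coefficient of $d$ exceeds $l^2/2$. Hence $d\geq2\kappa/l^2$ is sufficient, and this is the second condition in \eqref{nonmin}.
\end{proof}

\subsection{Remarks on the remaining orbits}

\begin{remark}
In the situation of Theorem \ref{main} (b) with $l\geq2$, put $x=\rho/R^2>l$. The orbit is H-stable and rigid if $R^2/r^2<x-(l-2)$, and in particular if $R^2\leq2r^2$. Since $\sqrt2>1+1/\pi$, part (c) applies to every unstable orbit with two radii. It also applies to all orbits with $l\geq2$ and $1+1/\pi\leq R/r\leq\sqrt2$, which are stable and rigid.
\end{remark}

By \cite[Theorem 4.12]{K}, a Hamiltonian volume minimizing orbit in $\C H^n$ has at most two distinct radii. Combined with Theorem \ref{main}, this leaves the following question, which we have not been able to answer.

\begin{problem}
Which of the following orbits are Hamiltonian volume minimizing in $\C H^n$, $n\geq2$: the orbits $L(R,r,\ldots,r)$ with $R\geq r$, and the orbits with $l\geq2$ for which both inequalities in \eqref{nonmin} fail?
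\end{problem}

All of these orbits are H-stable and rigid. The case $R=r$ is \cite[Problem 4.13]{K}. An affirmative answer in that case for all small $r$ would imply Oh's conjecture for the Clifford torus in $\C^n$, since the metric \eqref{metric} converges to the Euclidean one under rescaling at the origin.

\end{document}
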